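\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}
\newtheorem{conv}[thrm]{Convention}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{H\"older continuity of the mobility function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mobility is a continuous function on numerical cycle classes which generalizes the volume of divisors. We prove that in codimension $c$ it is H\"older continuous with exponent $1/c$, whatever the dimension of the variety. We also determine the optimal exponent for the intersection-theoretic volume, and construct a big class where the mobility is not differentiable and the Zariski decomposition is not unique.
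\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field and an integral projective variety $X$ of dimension $n$ over it. For $0<k<n$, let $N_k(X)$ be the real vector space of numerical classes of $k$-cycles, and put $c=n-k$. A class is big when it is an interior point of the pseudo-effective cone $\Eff_k(X)$. Following a proposal in \cite{delv11}, Lehmann detects big classes by counting general points. For an integral class $\alpha$, let $\mc(\alpha)$ be the largest number of general points of $X$ through which one can pass an effective cycle of class $\alpha$.

\begin{defn}
The mobility of $\alpha\in N_k(X)_{\mathbb Z}$ is
\begin{equation*}
\mob(\alpha)=\limsup_{m\to\infty}\frac{\mc(m\alpha)}{m^{n/c}/n!}.
\end{equation*}
\end{defn}

The main theorem of \cite{lehmann16} says that $\mob$ extends to a continuous homogeneous function on $N_k(X)$, positive exactly on the big cone. For divisors there is a quantitative statement: the volume is Lipschitz on bounded sets \cite[Theorem 2.2.44]{lazarsfeld04}. We prove an estimate of this kind in every codimension.

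\begin{thrm}\label{main}
Let $X$ be an integral projective variety of dimension $n$, and fix a norm on $N_k(X)$. There is a constant $C$ such that for all $\alpha,\beta\in N_k(X)$,
\begin{equation*}
|\mob(\alpha)-\mob(\beta)|\leq C\max\{\|\alpha\|,\|\beta\|\}^{\frac{n-1}{c}}\,\|\alpha-\beta\|^{\frac1c}.
\end{equation*}
\end{thrm}

The difficulty is to control the mobility near the boundary of $\Eff_k(X)$. Write $\alpha\preceq\beta$ if $\beta-\alpha$ is pseudo-effective. For an ample divisor $A$ and a pseudo-effective class $\alpha$, set
\begin{equation*}
s_A(\alpha)=\frac{\alpha\cdot A^k}{A^n},\qquad t_A(\alpha)=\max\{t\geq0 \mid tA^c\preceq\alpha\}.
\end{equation*}
These numbers measure the size of $\alpha$ and its distance from the boundary. The next theorem says how large a complete intersection can be subtracted from a class of given mobility, much as Siu's inequality does for divisors.

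\begin{thrm}\label{siu}
There is a constant $C_n$, depending only on $n$, such that for every integral projective variety $X$ of dimension $n$, every ample divisor $A$ on $X$ and every $\alpha\in\Eff_k(X)$,
\begin{equation*}
\mob(\alpha)\leq C_n\,s_A(\alpha)^{\frac{n-1}{c}}\,t_A(\alpha)^{\frac1c}\,A^n.
\end{equation*}
\end{thrm}

The closest earlier result is \cite[Theorem 5.12(3)]{lehmann16}. It gives a bound of the same shape in which the exponent of $t_A(\alpha)$ is a recursively defined number $\tau_{n,k}\leq\binom{n-1}{k}^{-1}$. This number equals $1/c$ for curves and for divisors, and the mobility of curves is studied further in \cite{xiao17} and \cite{lx19}. Theorem \ref{siu} improves the exponent for all $2\leq k\leq n-2$.

\begin{exmple}
In codimension two we obtain the exponent $1/2$ in place of $1/(2n-4)$. In the middle dimension we obtain $2/n$, while $\tau_{n,n/2}$ is exponentially small in $n$.
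\end{exmple}

The proof in \cite{lehmann16} is an induction on dimension by restriction to hypersurfaces. Our argument uses the equations of a cycle. A subvariety $Z$ through many generic points depends on many parameters. If we fix its equations to high order along a hyperplane, enough parameters remain for it to sweep out the ambient space. An auxiliary polynomial shows that this is impossible when $Z$ has small degree under a linear projection to $\PP^k$. A degeneration to a cone then relates this degree to $t_A(\alpha)$.

\bigskip

Lehmann also defines an intersection-theoretic volume function
\begin{equation*}
\widehat{\vol}(\alpha)=\sup\{B^n \mid \phi_*B^c\preceq\alpha\}.
\end{equation*}
Here $B$ runs over the big and nef $\mathbb R$-Cartier divisors on birational models $\phi:Y\to X$, and the value is $0$ if there is no such $B$. For this function we can find the best exponent.

\begin{thrm}\label{volhat}
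Set $\theta=\min\{1,k/c\}$. For every integral projective variety $X$ of dimension $n$ there is a constant $C$ such that for all $\alpha,\beta\in N_k(X)$,
\begin{equation*}
|\widehat{\vol}(\alpha)-\widehat{\vol}(\beta)|\leq C\max\{\|\alpha\|,\|\beta\|\}^{\frac nc-\theta}\,\|\alpha-\beta\|^{\theta}.
\end{equation*}
On $\PP^k\times\PP^c$, neither $\widehat{\vol}$ nor $\mob$ is locally H\"older continuous with an exponent larger than $\theta$.
\end{thrm}

Thus the exponent in Theorem \ref{main} is optimal for curves and divisors, and the mobility need not be locally Lipschitz when $k<n/2$. For $2\leq k\leq n-2$ the optimal exponent lies between $1/c$ and $\min\{1,k/c\}$. We have not been able to close this gap.

\begin{ques}
Is $\mob$ always locally H\"older continuous with exponent $\min\{1,k/c\}$?
\end{ques}

Our last result concerns the interior of the cone. There the mobility is locally Lipschitz for formal reasons (Lemma \ref{analytic}), and the volume of divisors is even of class $C^1$ by \cite{bfj09}. Differentiability fails in higher codimension. The same example bears on the Zariski decompositions of Fulger and Lehmann. For a big class $\alpha$, these are the expressions $\alpha=P+N$ with $P$ movable, $N$ pseudo-effective and $\mob(P)=\mob(\alpha)$. Their uniqueness is the main question left open in \cite{fl17}.

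\begin{thrm}\label{corner}
Let $X$ be the variety of incident pairs of a point and a hyperplane in $\PP^5$. There is a big class $\alpha$ of codimension two on $X$ at which $\mob$ is not differentiable. This class has infinitely many Zariski decompositions.
\end{thrm}

\section{Preliminaries}

We work over an algebraically closed field $K$ of any characteristic, and use the conventions of \cite{fulton84} for cycles. Results of \cite{lehmann16} are numbered as in the arXiv version.

\begin{conv}
When discussing $k$-cycles on an $n$-fold we assume $0<k<n$ and write $c=n-k$. The symbol $C_n$ denotes a positive constant which depends only on $n$ and may change from one occurrence to the next.
\end{conv}

\subsection{Mobility}

We recall some facts from \cite{lehmann16}. The functions $\mob$ and $\widehat{\vol}$ are continuous, homogeneous of degree $n/c$, non-decreasing for $\preceq$, and zero outside the big cone. They satisfy $\widehat{\vol}\leq\mob$ by \cite[Theorem 7.4]{lehmann16}. In particular, for an ample divisor $A$ we have $\mob(A^c)\geq A^n$, and $A^c$ is big.

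Suppose that $\mc(\alpha)\geq b$. By \cite[Lemma 3.5 and Proposition 4.5]{lehmann16} there is a family $U\to W$ of effective cycles of class $\alpha$, with $W$ projective, such that $U\times_W\dots\times_WU\to X^b$ is surjective. A map from a smooth curve to $X^b$ lifts to this fiber product after a finite base change. So if $b$ points of $X$ move over a curve, then after a finite base change they lie on a family of effective cycles of class $\alpha$ over that curve.

\subsection{Projections and generic points}

Let $q:\PP^M\dashrightarrow\PP^k$ be a linear projection. For an integral $k$-dimensional subvariety $Z$, let $\deg_qZ$ be the degree of the rational map $q|_Z$ if this map is defined and dominant, and let $\deg_qZ=0$ otherwise. We extend $\deg_q$ linearly to cycles.

Equivalently, $\deg_qZ$ is the intersection of the strict transform of $Z$ in the graph of $q$ with the nef class $c_1(q^*\mathcal O(1))^k$. In a family of effective cycles, the limit of the strict transforms is the strict transform of the limit plus an effective cycle. Hence $\deg_q$ cannot increase under specialization.

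\begin{lem}\label{basechange}
Let $Y\subset\PP^M$ be closed and let $Y^\circ\subset Y$ be open. Suppose that any $b$ points of $Y^\circ$ lie on an effective $k$-cycle $Z$ on $Y$ with $\deg Z\leq d$ and $\deg_qZ\leq e$. Then the same holds over every algebraically closed extension of $K$.
\end{lem}

\begin{proof}
The integral subvarieties of $Y$ of degree at most $d$ are parametrized by a scheme of finite type, on which $\deg_q$ is a constructible function. By Chevalley's theorem, the $b$-tuples lying on a cycle of the required kind form a constructible set whose formation commutes with such extensions. This set contains every closed point of $(Y^\circ)^b$.
\end{proof}

Fix an algebraically closed field $\Omega$ of infinite transcendence degree over $K$. If $Y$ is an integral variety defined over a subfield $L\subset\Omega$, a point $p\in Y(\Omega)$ is \emph{generic over $L$} if $\trdeg_LL(p)=\dim Y$. We write $\overline L$ for the algebraic closure of $L$ in $\Omega$.

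\subsection{An analytic lemma}

\begin{lem}\label{analytic}
Let $f:N_k(X)\to\mathbb R_{\geq0}$ be non-decreasing, homogeneous of degree $n/c$, and zero outside the big cone. Then $f$ is locally Lipschitz on the big cone. Suppose in addition that for some ample $A$ and some $0<\theta\leq1$ we have
\begin{equation*}
f(\alpha)\leq C\|\alpha\|^{\frac nc-\theta}t_A(\alpha)^\theta
\end{equation*}
for all big $\alpha$. Then there is a constant $C'$ such that for all $\alpha,\beta\in N_k(X)$,
\begin{equation*}
|f(\alpha)-f(\beta)|\leq C'\max\{\|\alpha\|,\|\beta\|\}^{\frac nc-\theta}\|\alpha-\beta\|^\theta.
\end{equation*}
\end{lem}

\begin{proof}
Since $A^c$ is big, there is a constant $C_0$ with $\xi\preceq C_0\|\xi\|A^c$ for all $\xi$. We may assume $f(\alpha)>f(\beta)$, so that $\alpha$ is big. Put $t=t_A(\alpha)>0$ and $\eta=C_0\|\alpha-\beta\|$. If $\eta<t$, then $\beta\succeq\alpha-\eta A^c\succeq(1-\eta/t)\alpha$, and so $f(\beta)\geq(1-\eta/t)^{n/c}f(\alpha)$. Therefore in all cases
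\begin{equation*}
f(\alpha)-f(\beta)\leq\frac nc\min\Big\{1,\frac\eta t\Big\}f(\alpha).
\end{equation*}
This gives the first statement. The second follows from $\min\{1,\eta/t\}\leq(\eta/t)^\theta$.
\end{proof}

\section{Equations of subvarieties}

We need a converse to B\'ezout's theorem. The results of this section are due to Chardin and Philippon \cite{cp99}; see also \cite{walsh20}. We include proofs, valid over any algebraically closed field. Write $h_Y$ for the Hilbert function of $Y\subset\PP^n$.

\begin{lem}\label{hilbert}
Let $Y\subset\PP^n$ be integral of dimension $r$, and let $s$ be a positive integer.
\begin{enumerate}
\item We have $h_Y(s)\leq(r+1)s^r\deg Y$.
\item If $Y$ is an irreducible component of the common zero locus of some forms of degree $s$, then $s^r\deg Y\leq C_nh_Y(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image of $Y$ under the $s$-th Veronese embedding has degree $s^r\deg Y$. It therefore spans a linear space of dimension at most $s^r\deg Y+r-1$.

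(2) Put $i=n-r$; we may assume $i>0$. Taking general linear combinations, we find forms $G_1,\dots,G_i$ of degree $s$ whose zero locus has $Y$ as a component. A general $\PP^i$ meets $Y$ transversally in $\deg Y$ points, which are isolated zeros of the $G_a$ on $\PP^i$. Choose affine coordinates $u_1,\dots,u_i$ on a chart containing these points. Let $R=\prod_pR_p$ be the product of the local rings of $K[u]/(G_1,\dots,G_i)$ at them.

We claim that every element of $R$ is represented by a polynomial of degree at most $is$. This follows from the Bezoutian construction of \cite{ss75}. Write
\begin{equation*}
G_a(u)-G_a(v)=\sum_jB_{aj}(u,v)(u_j-v_j),\qquad \Delta=\det(B_{aj}),
\end{equation*}
with $\deg B_{aj}<s$. By Cramer's rule, $(u_j-v_j)\Delta=0$ in $R\otimes_KR$. Hence the map $R^*\to R$ sending a linear functional $\varphi$ to $(1\otimes\varphi)\Delta$ is $R$-linear. Each simple submodule of $R^*$ is spanned by evaluation at one of the points $p$. This evaluation is sent to $\Delta(u,p)$, which is nonzero in $R_p$ because it generates the socle of this complete intersection \cite[Corollary 2.3.10]{bh93}. So the map is injective, hence bijective, and the claim follows.

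Choose forms $P_p$ of degree $is$ such that $P_p$ vanishes at all our points except $p$. Let $\ell_0,\dots,\ell_r$ be general linear forms with $\ell_1,\dots,\ell_r$ defining $\PP^i$. They give a finite map $Y\to\PP^r$, \'etale over $(1:0:\dots:0)$, and the $P_p/\ell_0^{is}$ form a basis of the functions on that fiber. Thus the restrictions of the $P_p$ to $Y$ are linearly independent over $K[\ell_0,\dots,\ell_r]$, and
\begin{equation*}
h_Y((n+1)s)\geq\frac{s^r}{r!}\deg Y.
\end{equation*}
Finally, $h_Y(m)$ counts the monomials of degree $m$ outside an initial ideal of $Y$, and the set of all monomials outside this ideal is closed under division. Double counting gives $(m+1)h_Y(m+1)\leq(m+n+1)h_Y(m)$. So $h_Y(m)/\binom{m+n}{n}$ is non-increasing, and $h_Y((n+1)s)\leq(n+1)^nh_Y(s)$.
\end{proof}

\begin{prop}\label{equations}
Let $Z\subset\PP^n$ be integral of codimension $c$. Then $Z$ is an irreducible component of the zero locus of forms $F_1,\dots,F_c$ with $\prod_i\deg F_i\leq C_n\deg Z$.
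\end{prop}

\begin{proof}
For $1\leq j\leq c$, let $\delta_j$ be the least $s$ such that the forms of degree $s$ vanishing on $Z$ generate an ideal of height at least $j$ in $\mathcal O_{\PP^n,Z}$. Then $\delta_1\leq\dots\leq\delta_c$. By prime avoidance there are forms $F_j$ of degree $\delta_j$ which give a system of parameters of this local ring.

We show by induction on $j$ that every integral $Y\supset Z$ of codimension $j$ satisfies $\delta_1\cdots\delta_j\leq C_n\deg Y$. This is clear if $j=0$ or $\delta_j=1$. Otherwise put $s=\delta_j-1\geq\delta_j/2$. The zero locus of the forms of degree $s$ vanishing on $Z$ has a component $Y'\supset Z$ of some codimension $i<j$. We have $h_{Y'}(s)=h_Z(s)\leq h_Y(s)$, so Lemma \ref{hilbert} gives $s^{j-i}\deg Y'\leq C_n\deg Y$. The inductive hypothesis for $Y'$ completes the step. The proposition is the case $Y=Z$.
\end{proof}

\section{Subvarieties through generic points}

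In this section $q:\PP^n\dashrightarrow\PP^k$ is a linear projection defined over $K$, with center $\Lambda$, and subvarieties are taken over $\Omega$.

\subsection{Fixing the equations along a hyperplane}

The following lemma is the main step. The field $L_0$ records the data that are held fixed, and hypothesis (2) says that $Z$ still sweeps out $\PP^n$.

\begin{lem}\label{fixing}
Let $Z\subset\PP^n_\Omega$ be a $k$-dimensional irreducible component of the scheme $F_1=\dots=F_c=0$, with its reduced structure, and let $\mu$ be the multiplicity of that scheme along $Z$. Suppose that $Z$ and the forms $F_i$ are defined over an algebraically closed field $K_0$ of finite transcendence degree over $K$. Let $\ell=0$ be a hyperplane generic over $K_0$, and let $v_1,\dots,v_c$ be positive integers. Assume that there is an algebraically closed field $L_0$ with $K\subset L_0\subset\overline{K_0(\ell)}$ such that
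\begin{enumerate}
\item $\ell$ is defined over $L_0$, and so are some forms $F_i'\equiv F_i \pmod{\ell^{v_i}}$;
\item $Z$ lies on no hypersurface defined over $L_0$.
\end{enumerate}
Then
\begin{equation*}
v_1\cdots v_c\leq3^{c+1}c!\,\mu\deg_qZ.
\end{equation*}
\end{lem}

\begin{proof}
We first show that $q|_Z$ is dominant. By (2), $Z\not\subset\Lambda$. As $\ell$ is generic, each component of $Z\cap\{\ell=0\}$ is a component of the locus $\ell=F_1=\dots=F_c=0$. This locus is defined over $L_0$ by (1), and hence so are its components. If $q|_Z$ were not dominant, its fibers would have positive dimension, and a general one would meet $\ell=0$ outside $\Lambda$. Then $\overline{q(Z)}=\overline{q(Z\cap\{\ell=0\})}$ would be a proper subvariety defined over $L_0$, contradicting (2).

Next we cut down to a curve. Put $K_1=\overline{K_0(\ell)}$ and choose $p\in Z$ generic over $K_1$. By (2), $p$ is a generic point of $\PP^n$ over $L_0$. Among the lines in $\PP^k$ through $q(p)$, choose one, $\lambda$, generic over $K_1(p)$. Let $\Pi\cong\PP^{c+1}$ be the closure of $q^{-1}(\lambda)$ and put $L=\overline{L_0(\lambda)}$. Then
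\begin{equation*}
\trdeg_LL(p)\geq(n+k-1)-(2k-2)=c+1.
\end{equation*}
Thus $p$ is a generic point of $\Pi$ over $L$. Since $q(p)$ is generic in $\PP^k$ over $K_1$, the line $\lambda$ is generic over $K_1$. It follows that $\ell$ is generic over $K_0(\lambda)$.

There is a dense open subset of $\PP^k$, defined over $K_0$, over which the part of the scheme $\{F_1=\dots=F_c=0\}\setminus\Lambda$ supported on $Z$ meets no other component and is finite flat of degree $\mu\deg_qZ$. This open set contains $q(p)$. Let $\Gamma$ be a component of $Z\cap\Pi$ through $p$, with its reduced structure. It is a curve dominating $\lambda$. Let $\delta$ be its degree, $e$ its degree over $\lambda$, and $\mu'$ the length of $\mathcal O_{\Pi,\Gamma}/(F_1,\dots,F_c)$. Restricting the finite flat map to $\lambda$ gives
\begin{equation}\label{multiplicity}
\mu'e\leq\mu\deg_qZ.
\end{equation}

The curve $\Gamma$ is defined over $\overline{K_0(\lambda)}$. So $\ell=0$ meets it transversally in $\delta$ smooth points, none of which lies on $\Lambda$ or on another component of $\Pi\cap\{F_1=\dots=F_c=0\}$. At each such point $P$, the ideal
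\begin{equation*}
(\ell,F_1,\dots,F_c)=(\ell,F_1',\dots,F_c')\subset\mathcal O_{\Pi,P}
\end{equation*}
has colength $\mu'$. In particular $P$ is an isolated point of a scheme defined over $L$, so it is $L$-rational.

Finally we construct the auxiliary polynomial. Put
\begin{equation*}
r=v_1\cdots v_c,\qquad m=r\delta,\qquad s=re,\qquad\nu=3re.
\end{equation*}
Let $J_P\subset\mathcal O_{\Pi,P}$ be generated by the products $\ell^{a_0}\prod_i(F_i')^{a_i}$ with $a_0+\sum_ia_iv_i\geq\nu$. This ideal is defined over $L$. At most $\nu^{c+1}/r$ exponent vectors fail the inequality. Filtering by the corresponding products, we see that $J_P$ has colength at most $\mu'\nu^{c+1}/r$.

Choose coordinates $x_1,\dots,x_c,y_0,y_1$ on $\Pi$ over $L$ so that $q=(y_0:y_1)$. The forms of degree $m+s$ in the ideal $(y_0,y_1)^m$ make up a vector space of dimension greater than $ms^c/c!$. Suppose that $r>3^{c+1}c!\,\mu'e$. Then
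\begin{equation*}
\delta\mu'\frac{\nu^{c+1}}{r}<\frac{ms^c}{c!}.
\end{equation*}
So there is a nonzero form $G$ in this space, defined over $L$, which lies in every $J_P$.

On the normalization of $\Gamma$, the form $G$ defines a section of $q^*\mathcal O(m)\otimes\mathcal O(s)$, a line bundle of degree $me+s\delta=2re\delta$. Since $F_i$ vanishes on $\Gamma$, the restriction of $F_i'$ to $\Gamma$ is divisible by $\ell^{v_i}$. Our section therefore vanishes to order at least $\nu$ at each $P$, giving $3re\delta$ zeros. Hence $G$ vanishes on $\Gamma$. This is impossible, because $p\in\Gamma$ is generic in $\Pi$ over $L$. We conclude that $r\leq3^{c+1}c!\,\mu'e$, and the lemma follows from \eqref{multiplicity}.
\end{proof}

\subsection{Counting parameters}

Define $\gamma$ by
\begin{equation*}
\frac1\gamma=\frac1{n-1}+\frac{c-1}{n}.
\end{equation*}
Note that $1\leq\frac{n-1}{c}\leq\gamma<\frac nc$.

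\begin{prop}\label{count}
Let $Z\subset\PP^n_\Omega$ be integral of dimension $k$, with $\deg Z=d$ and $\deg_qZ=e$. Suppose that $Z$ contains points $p_1,\dots,p_b$ such that $(p_1,\dots,p_b)\in(\PP^n)^b$ is generic over $K$. Then
\begin{equation*}
b\leq C_n\big(d^{\frac{n-1}{c}}e^{\frac1c}+d^\gamma\big).
\end{equation*}
\end{prop}

\begin{proof}
Choose forms $F_i$ of degrees $\delta_1\leq\dots\leq\delta_c$ as in Proposition \ref{equations}, and let $\mu$ be the multiplicity along $Z$ of the scheme they define. By B\'ezout's theorem \cite[Section 12.3]{fulton84},
\begin{equation*}
\mu d\leq\delta_1\cdots\delta_c\leq C_nd.
\end{equation*}
In particular $\mu\leq C_n$. Generic points impose independent conditions on forms, so $b<\binom{\delta_i+n}{n}\leq(n+1)\delta_i^n$ for every $i$. Set
\begin{equation*}
v_i=\left\lfloor\frac{b}{4n^2\delta_i^{n-1}}\right\rfloor.
\end{equation*}
If $v_c=0$, then $b<4n^2\delta_c^{n-1}$. Multiplying our lower bounds for the $\delta_i$ gives $b^{1/\gamma}\leq C_nd$, and we are done.

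So assume that every $v_i$ is positive; then $b\geq4n^2$. Choose $K_0$ and $\ell$ as in Lemma \ref{fixing}, scaling $\ell$ so that the first coordinate has coefficient $1$. Expand $F_i=\sum_j\ell^jF_{ij}$, where $F_{ij}$ is a form in the other $n$ coordinates, and put $F_i'=\sum_{j<v_i}\ell^jF_{ij}$. Each $F_{ij}$ has at most $n\delta_i^{n-1}$ coefficients. Let $L_0$ be the algebraic closure of the field generated over $K$ by the coefficients of $\ell$ and of the $F_{ij}$ with $j<v_i$. Then
\begin{equation*}
\trdeg_KL_0\leq n+\sum_iv_in\delta_i^{n-1}\leq n+\frac b4<b.
\end{equation*}
Hence $\trdeg_{L_0}L_0(p_1,\dots,p_b)>(n-1)b$, so some $p_j$ is generic in $\PP^n$ over $L_0$. Thus $Z$ lies on no hypersurface defined over $L_0$, and Lemma \ref{fixing} gives
\begin{equation*}
\frac{b^c}{(8n^2)^c(\delta_1\cdots\delta_c)^{n-1}}\leq v_1\cdots v_c\leq C_ne.
\end{equation*}
Therefore $b^c\leq C_nd^{n-1}e$.
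\end{proof}

\begin{cor}\label{projective}
Suppose that any $b$ closed points of a non-empty open subset of $\PP^n_K$ lie on an effective $k$-cycle $Z$ with $\deg Z\leq d$ and $\deg_qZ\leq e$. Then $b\leq C_n(d^{\frac{n-1}{c}}e^{\frac1c}+d^\gamma)$.
\end{cor}

\begin{proof}
By Lemma \ref{basechange} there is such a cycle over $\Omega$ through a generic $b$-tuple. Apply Proposition \ref{count} to each component and add the results, using that $\frac{n-1}{c}\geq1$ and $\gamma\geq1$.
\end{proof}

\section{Continuity of mobility}

\subsection{Degeneration to cones}

We now reduce from an arbitrary variety to projective space.

\begin{prop}\label{cones}
Let $A$ be a very ample divisor on an integral projective $n$-fold $X$, and let $\alpha\in N_k(X)_{\mathbb Z}$. Suppose that $\mc(\alpha)\geq bA^n$ for a positive integer $b$. Give $\PP^n$ coordinates $x_1,\dots,x_c,y_0,\dots,y_k$, and let $q=(y_0:\dots:y_k)$. Then any $b$ points of $\PP^n$ with $y_0\neq0$ lie on an effective $k$-cycle $Z$ with
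\begin{equation*}
\deg Z\leq2s_A(\alpha),\qquad\deg_qZ\leq2t_A(\alpha).
\end{equation*}
\end{prop}

\begin{proof}
Write $D=A^n$, $s=s_A(\alpha)$ and $t=t_A(\alpha)$. Embed $X\subset\PP^M$ by $A$ and choose general coordinates
\begin{equation*}
x=(x_1,\dots,x_c),\qquad y=(y_0,\dots,y_k),\qquad z=(z_1,\dots,z_{M-n}).
\end{equation*}
We also write $q$ for the projection of $\PP^M$ given by $y$. By Bertini's theorem, $V=X\cap\{x=0\}$ is integral of class $A^c$, and $q:V\to\PP^k$ is a finite morphism of degree $D$ which is \'etale over $(1:0:\dots:0)$.

Let $X'\subset\PP^M$ be the cone over $V$ with vertex $\{y=z=0\}$. We claim that any $bD$ points of $X'$ lie on an effective cycle on $X'$ with $\deg\leq Ds$ and $\deg_q\leq Dt$.

Put $g_\epsilon(x,y,z)=(x/\epsilon,y,z)$. The limit of $g_\epsilon X$ at $\epsilon=0$ has dimension $n$ and is contained in the irreducible $n$-fold $X'$, so its support is $X'$. The given points are therefore limits of points $g_{\epsilon(\tau)}p_i(\tau)$. Here $\tau$ runs over a smooth pointed curve $(T,0)$, the function $\epsilon$ vanishes only at $0$, and $p_i(\tau)\in X$. After a base change, choose a family of effective cycles $Z_\tau$ of class $\alpha$ through the $p_i(\tau)$. The limit $Z'$ of $g_{\epsilon(\tau)}Z_\tau$ is a cycle of degree $Ds$ on $X'$ through the given points.

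To bound $\deg_qZ'$, let $\widetilde Z$ be the limit in $X\times\PP^M$ of the graphs of $g_{\epsilon(\tau)}$ on $Z_\tau$. Its two pushforwards are $Z_0$ and $Z'$. Where $y\neq0$, the map $g_\epsilon^{-1}$ extends to $\epsilon=0$ as $(x,y,z)\mapsto(0,y,z)$. So if a component $W$ of $\widetilde Z$ dominates $\PP^k$ through the second projection, then the first projection maps it onto $V$, and $\deg(W/\PP^k)=D\deg(W/V)$. It follows that $\deg_qZ'$ is at most $D$ times the coefficient of $V$ in $Z_0$. This coefficient is at most $t$, since $Z_0$ is effective of class $\alpha$. The claim is proved.

Next let $h_\epsilon$ be the automorphism of $\PP^M$ which divides $y_1,\dots,y_k$ by $\epsilon$. It preserves both $\deg$ and $\deg_q$. Let $z^{(1)},\dots,z^{(D)}$ be the values of $z/y_0$ at the points of $V$ over $(1:0:\dots:0)$. Since $V\to\PP^k$ is \'etale at these points, the limit of $h_\epsilon X'$ is the union of the $n$-planes
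\begin{equation*}
\Pi_j=\{z=y_0z^{(j)}\},\qquad 1\leq j\leq D.
\end{equation*}
These planes are disjoint outside $y_0=0$, and the coordinates $(x,y)$ identify each of them with $\PP^n$.

Place a copy of the $b$ points in the statement on each $\Pi_j$, and express these $bD$ points as limits of points of $h_\epsilon X'$ over a curve. Apply the claim and Lemma \ref{basechange} over the algebraic closure of the function field of that curve, and specialize. We obtain an effective cycle on $\bigcup_j\Pi_j$ through all $bD$ points, with $\deg\leq Ds$ and $\deg_q\leq Dt$. Let $Z_j$ be the part of this cycle made up of the components that lie in $\Pi_j$ but not in $y_0=0$. Then $Z_j$ contains the $j$-th copy of the points. Fewer than half of the $Z_j$ have $\deg>2s$, and fewer than half have $\deg_q>2t$. So one of them satisfies both bounds.
\end{proof}

\subsection{Proofs of the main theorems}

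\begin{thrm}\label{precise}
Let $A$ be a very ample divisor on an integral projective $n$-fold $X$, and let $\alpha\in N_k(X)_{\mathbb Z}$ be pseudo-effective. Then
\begin{equation*}
\mc(\alpha)\leq C_n\Big(s_A(\alpha)^{\frac{n-1}{c}}t_A(\alpha)^{\frac1c}+s_A(\alpha)^\gamma+1\Big)A^n.
\end{equation*}
\end{thrm}

\begin{proof}
We may assume that $b=\lfloor\mc(\alpha)/A^n\rfloor$ is positive. Combine Proposition \ref{cones} with Corollary \ref{projective}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{siu}]
The right hand side is unchanged when $A$ is replaced by a multiple, so we may assume that $A$ is very ample. For an integral class $\alpha$, apply Theorem \ref{precise} to $m\alpha$, divide by $m^{n/c}/n!$, and use $\gamma<n/c$. Rational classes follow by homogeneity. The function $t_A$ is concave, hence continuous on the big cone, so the inequality extends to all big classes. On the boundary its left hand side is zero.
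\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{siu} and Lemma \ref{analytic} with $\theta=1/c$.
\end{proof}

\begin{rmk}
Our parameter count uses distinct generic points and does not take multiplicities into account. It gives no estimate for the weighted mobility of \cite[Section 8]{lehmann16}.
\end{rmk}

\section{Intersection-theoretic volume function}

The following form of Siu's inequality is known (compare \cite{dang20}). We recall the short proof.

\begin{lem}\label{iterated}
Let $B$ and $H$ be big and nef $\mathbb R$-Cartier divisors on an integral projective $n$-fold, and put $d_j=B^j\cdot H^{n-j}$. Then $d_nH^c\preceq n^cd_kB^c$.
\end{lem}

\begin{proof}
By continuity and homogeneity we may assume that $B$ and $H$ are very ample. On an integral projective $m$-fold, Siu's inequality \cite[Theorem 2.2.15]{lazarsfeld04} says that $H\preceq m\frac{B^{m-1}\cdot H}{B^m}B$. For $0\leq j<c$, apply it on the intersection of $j$ general members of $|H|$, push forward, and intersect with $B^{c-j-1}$. This gives
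\begin{equation*}
B^{c-j-1}\cdot H^{j+1}\preceq n\frac{d_{n-j-1}}{d_{n-j}}B^{c-j}\cdot H^j.
\end{equation*}
Combining these $c$ inequalities proves the lemma.
\end{proof}

\begin{exmple}\label{sharp}
Let $X=\PP^k\times\PP^c$, with hyperplane classes $H_1$ and $H_2$. The effective class $\alpha=(H_1+H_2)^c-H_2^c$ satisfies $\alpha\cdot H_1^k=0$, so it is not big. For $0<\epsilon<1$ put $B=aH_1+\epsilon H_2$, where $a=1$ if $k\geq c$ and $a=\epsilon^{-(c-k)/k}$ if $k<c$. Then $a^i\epsilon^{c-i}\leq1$ for $1\leq i\leq\min\{k,c\}$, and so $B^c\preceq\alpha+\epsilon^cH_2^c$. Hence
\begin{equation*}
\mob(\alpha+\epsilon^cH_2^c)\geq\widehat{\vol}(\alpha+\epsilon^cH_2^c)\geq B^n\geq a^k\epsilon^c=(\epsilon^c)^{\min\{1,k/c\}},
\end{equation*}
while both functions vanish at $\alpha$.
\end{exmple}

\begin{proof}[Proof of Theorem \ref{volhat}]
The last assertion is Example \ref{sharp}. For the estimate, fix an ample divisor $A$ on $X$ and suppose that $\phi_*B^c\preceq\alpha$ with $B$ big and nef. Apply Lemma \ref{iterated} with $H=\phi^*A$ and push forward. We obtain
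\begin{equation*}
d_n\leq n^cd_k\,t_A(\alpha),\qquad d_c\leq\alpha\cdot A^k,\qquad d_0=A^n.
\end{equation*}
The sequence $d_j$ is log-concave by the Khovanskii--Teissier inequalities \cite[Section 1.6]{lazarsfeld04}. If $k\geq c$, this gives $d_k\leq d_0(d_c/d_0)^{k/c}$, so that
\begin{equation*}
d_n\leq n^cs_A(\alpha)^{k/c}\,t_A(\alpha)A^n.
\end{equation*}
If $k<c$, it gives $d_k^kd_n^{c-k}\leq d_c^c$. Equivalently $(d_n/d_c)^c\leq(d_n/d_k)^k$, so that
\begin{equation*}
d_n\leq n^ks_A(\alpha)\,t_A(\alpha)^{k/c}A^n.
\end{equation*}
Take the supremum over $B$ and apply Lemma \ref{analytic}.
\end{proof}

\section{Failure of differentiability}

Let $X\subset\PP^5\times(\PP^5)^*$ be the incidence variety, of dimension $9$, and let $L_1,L_2$ be the two hyperplane classes. Since $X$ is a $\PP^4$-bundle over $\PP^5$, the classes $L_1^2$, $L_1L_2$, $L_2^2$ form a basis of $N_7(X)_{\mathbb Z}$. We write
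\begin{equation*}
(u,w,v)=uL_1^2+wL_1L_2+vL_2^2,
\end{equation*}
and use the norm $|u|+|w|+|v|$. The mobility is homogeneous of degree $9/2$. By projective duality it is symmetric in $u$ and $v$. Put
\begin{equation*}
\mathcal I=\{(u,w,v)\in\mathbb R_{\geq0}^3 \mid uv\leq w^2\},\qquad\mathcal I_1=\mathcal I\cap[0,1]^3.
\end{equation*}

\subsection{Irreducible cycles}

The Hodge index theorem constrains the classes of irreducible surfaces in $\PP^2\times\PP^2$; see \cite{huh12} for much more on such constraints. We transfer this to $X$.

\begin{lem}\label{hodge}
The class of every integral subvariety $Z\subset X$ of codimension two lies in $\mathcal I$. Consequently $\Eff_7(X)=\mathbb R_{\geq0}^3$, and every integral class in this cone is effective.
\end{lem}

\begin{proof}
Fix a plane in $\PP^5$. The pairs consisting of a point of this plane and a hyperplane containing it form a subvariety $S\cong\PP^2\times\PP^2$ of $X$. The group $G=\mathrm{SL}_6$ acts transitively on $X$ with connected stabilizers, so the action map $G\times S\to X$ is flat with irreducible fibers. Hence the preimage of $Z$ is irreducible. Its geometric generic fiber over $G$ is a proper intersection $g^{-1}Z\cap S$ whose components are Galois conjugate, and so have the same class.

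Write $[Z]=(u,w,v)$. We have shown that its restriction to $S$ is a non-negative multiple of the class of an integral surface. Thus $u,w,v$ are proportional to the degrees of $L_2^2$, $L_1L_2$, $L_1^2$ on that surface, and the Hodge index theorem gives $[Z]\in\mathcal I$. The last statement holds because the three basis classes are effective.
\end{proof}

\begin{lem}\label{order}
There is a constant $C$ such that $\mob(u,w,v)\leq Cw^4$ on $\mathcal I_1$. Moreover $\mob(1,w,w^2)\geq w^4$ for $0<w\leq1$.
\end{lem}

\begin{proof}
For $B=xL_1+yL_2$ with $x,y>0$ we have $B^9=126x^4y^4(x+y)$. Theorem \ref{siu} and continuity give $\mob(B^2)\leq C_9B^9$, and we also have $\mob(B^2)\geq B^9$. For the upper bound we may assume $w>0$ and $u\geq v$. Choose $x^2=\max\{u,w\}$ and $y=w/x$. Then $(u,w,v)\preceq B^2$ and $B^9\leq252w^4$. For the lower bound take $x=1$ and $y=w/2$.
\end{proof}

\begin{lem}\label{components}
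Let $\psi:[0,1]\to\mathbb R_{\geq0}$ be continuous, with $\psi(0)=0$ and $\psi(w)/w$ non-decreasing. If $\mob(u,w,v)\leq\psi(w)$ on $\mathcal I_1$, then $\mob(1,w,1)\leq\psi(w)$ for all $w\in[0,1]$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$. We first show that there is a constant $C_\epsilon$ such that every nonzero effective integral class $\beta$ satisfies
\begin{equation}\label{uniform}
9!\,\mc(\beta)\leq\mob(\beta)+2\epsilon\|\beta\|^{9/2}+C_\epsilon\|\beta\|.
\end{equation}
By continuity and compactness there is a finite set of rational classes which contains, for each such $\beta$, a class $\xi\succeq\beta/\|\beta\|$ with $\mob(\xi)\leq\mob(\beta/\|\beta\|)+\epsilon$. Fix a common denominator for this set, and let $m$ be its least multiple with $m\geq\|\beta\|$. Then $m\xi-\beta$ is effective, so $\mc(\beta)\leq\mc(m\xi)$. This proves \eqref{uniform} when $\|\beta\|$ is large. The last term accounts for the finitely many remaining classes.

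By continuity we may assume that $w$ is positive and rational. For sufficiently divisible $m$, take a family of class $m(1,w,1)$ with maximal mobility count. Let $\beta_i=(u_i,w_i,v_i)$ be the classes of the irreducible families of which it is composed. The components of the geometric generic member of an irreducible family are conjugate, so $\beta_i/m\in\mathcal I_1$ by Lemma \ref{hodge}. By \cite[Corollary 4.10]{lehmann16} we have $\mc(m(1,w,1))\leq\sum_i\mc(\beta_i)$. Since $\sum_i\psi(w_i/m)\leq\psi(w)$, inequality \eqref{uniform} gives
\begin{equation*}
9!\,\mc(m(1,w,1))\leq m^{9/2}\psi(w)+2\epsilon(3m)^{9/2}+3C_\epsilon m.
\end{equation*}
Divide by $m^{9/2}$, let $m\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\subsection{Construction of the class}

\begin{proof}[Proof of Theorem \ref{corner}]
For $0<a<1$ consider the function
\begin{equation*}
\frac{\mob(u,w,v)}{w^4}\exp\Big(-\frac14\Big|\log\frac wa\Big|\Big)
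\end{equation*}
on $\mathcal I_1\cap\{w>0\}$. By Lemma \ref{order} it tends uniformly to $0$ as $w\to0$, and it is at least $1$ at $(1,a,a^2)$. So it attains its maximum at some class $(u_0,w_0,v_0)$, and $|\log(w_0/a)|$ is bounded independently of $a$. Choose $a$ so small that $w_0<1$. Since $u_0v_0\leq w_0^2$, we may assume by symmetry that $v_0<1$.

Put $M=\mob(u_0,w_0,v_0)>0$. Maximality and the triangle inequality show that on $\mathcal I_1$
\begin{equation*}
\mob(u,w,v)\leq\psi(w):=M\max\Big\{\Big(\frac w{w_0}\Big)^{15/4},\Big(\frac w{w_0}\Big)^{17/4}\Big\}.
\end{equation*}
By Lemma \ref{components}, $\mob(1,w,1)\leq\psi(w)$ for $0\leq w\leq1$. Set $\alpha=(1,w_0,1)$, a big class. Since $\psi(w_0)=M$, monotonicity and symmetry give
\begin{equation}\label{flat}
\mob(1,w_0,v)=\mob(v,w_0,1)=M\qquad\text{for }v_0\leq v\leq1.
\end{equation}

Suppose that $\mob$ were differentiable at $\alpha$. By \eqref{flat} its derivatives in $u$ and $v$ would vanish there. Euler's identity would then give $w_0\,\partial_w\mob(\alpha)=\frac92M$. But the inequality $\mob(1,w,1)\leq\psi(w)$ for $w\geq w_0$ forces $w_0\,\partial_w\mob(\alpha)\leq\frac{17}{4}M$, a contradiction.

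Finally, $L_1^2$, $L_1L_2$ and $L_2^2$ are represented by irreducible families covering $X$, so every pseudo-effective class in $N_7(X)$ is movable. By \eqref{flat},
\begin{equation*}
\alpha=(1,w_0,v)+(1-v)L_2^2
\end{equation*}
is a Zariski decomposition for every $v\in[v_0,1]$.
\end{proof}

\end{document}
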